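\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wb}{\bar{w}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Bernstein theorem for Weingarten multigraphs]
{A short proof of the Bernstein theorem\\ for Weingarten multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42, 35J15, 35J60}
\keywords{Weingarten surfaces, Bernstein problem, multigraphs,
quasiconformal Gauss map, stability inequality}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fern\'andez, G\'alvez and Mira: planes
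and cylinders are the only complete, uniformly elliptic Weingarten surfaces in
$\R^3$ with Gauss image in a closed hemisphere. The proof rests on a divergence
form equation for the angle function and on one explicit auxiliary metric. It
needs no curvature estimates, no compactness arguments and no previous
Bernstein theorem. It also shows that complete multigraphs with quasiconformal
Gauss map are planes, with no bound assumed on the second fundamental form.
\end{abstract}

\maketitle

\section{Introduction}

An oriented surface $\Sigma$ immersed in $\R^3$ is an \emph{elliptic Weingarten
surface} when its mean curvature $H$ and its Gauss curvature $K$ satisfy
\begin{equation}\label{wein}
H=g(H^2-K),\qquad g\in C^2([0,\infty)),\qquad
4t\,g'(t)^2<1\quad\text{for } t\geq 0.
\end{equation}
It is \emph{uniformly elliptic} when, in addition,
\begin{equation}\label{unif}
4t\,g'(t)^2\leq\Lambda\quad\text{for } t\geq0,
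\text{ with a constant }\Lambda<1.
\end{equation}
Constant functions $g$ give the surfaces of constant mean curvature (CMC). A
surface is a \emph{multigraph} if its Gauss map takes values in an open
hemisphere.

Hoffman, Osserman and Schoen \cite{HOS} showed that a complete CMC surface with
Gauss image in a closed hemisphere is a plane or a circular cylinder. Sa Earp
and Toubiana \cite{ST} asked whether this persists for \eqref{wein}. In the
uniformly elliptic case the answer is the main theorem of Fern\'andez, G\'alvez
and Mira \cite[Theorem C]{FGM}:

\medskip
\noindent{\bf Theorem A:} \emph{A complete, uniformly elliptic Weingarten
surface in $\R^3$ with Gauss image in a closed hemisphere is a plane or a
circular cylinder.}
\medskip

The proof in \cite{FGM} has three parts. The first treats multigraphs with
quasiconformal Gauss map and bounded second fundamental form. It combines a
continuation argument in the style of \cite{HRS}, compactness of quasiregular
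maps, and the Bernstein theorem and H\"older estimate of Simon \cite{Si}. The
second excludes the case $g(0)\neq0$, still for bounded curvature, by sliding
perturbed cylinders. The third removes the curvature bound by a blow-up based
on Nirenberg's $C^{2,\alpha}$ estimate. Barbieri, G\'alvez, Lian and Zhang
\cite[Appendix]{BGLZ} have carried this scheme over to less regular Weingarten
relations.

Our purpose is to prove Theorem A without any of these three parts. Besides
integration by parts and the Cauchy--Pompeiu formula, we use the uniformization
theorem and the weak Harnack inequality for linear equations in a disk. The
Weingarten equation enters only through an inequality. We say that $\Sigma$
satisfies the \emph{wedge condition} if there are constants $c\in\R$ and
$M\geq1$ such that, at each point, its principal curvatures verify
\begin{equation}\label{wedge}
c-\kappa_2=a_1\kappa_1,\qquad c-\kappa_1=a_2\kappa_2,
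\qquad\text{for some } a_1,a_2\in[1/M,M].
\end{equation}
In Section \ref{sec:2} we check that \eqref{wein} and \eqref{unif} imply
\eqref{wedge}. So Theorem A is contained in the next result, which is proved in
Sections \ref{sec:2} and \ref{sec:3}.

\medskip
\noindent{\bf Theorem B:} \emph{A complete surface in $\R^3$ that satisfies the
wedge condition and has Gauss image in a closed hemisphere is a plane (if
$c=0$) or a circular cylinder of radius $1/|c|$ (if $c\neq0$).}
\medskip

For $c=0$, condition \eqref{wedge} says that $K\leq0$ and the Gauss map is
quasiconformal. In Section \ref{sec:4} we obtain:

\medskip
\noindent{\bf Theorem C:} \emph{A complete surface in $\R^3$ whose Gauss map is
quasiconformal and takes values in a closed hemisphere is a plane.}
\medskip

This was known for entire graphs \cite{Si}, for $K\leq 0$ and dilatation less
than $3$ \cite{Hoy}, and for bounded second fundamental form
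\cite[Theorem A]{FGM}. In Section \ref{sec:4} we also recover Theorems B and D
of \cite{FGM}, on equations that are not uniformly elliptic, and extend the
second one. The local curvature estimate of \cite{FGM} is not needed here, and
we do not reprove it.

The proof has two ingredients. Write the immersion as
$(\zeta,z)\in\C\times\R$ and its Gauss map as $(n,\nu)\in\C\times\R$. The first
ingredient is that \eqref{wedge} gives a linear equation in divergence form for
$\nu$, and with it an inequality of stability type. The constant in this
inequality is large, so the classical arguments for stable surfaces do not
apply to the induced metric. The second ingredient is the $1$-form
\[
\xi=d\zeta-\ep\,n\,dz .
\]
On a complete multigraph the metric $|\xi|^2$ is complete. Passing to it
multiplies the stability constant by $\ep^{-1/2}$ in $L^2$ norm, whereas $d\xi$
carries a factor $\ep$. For small $\ep$ the error can therefore be absorbed.

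Several ideas are borrowed. Deriving stability from a positive solution, and
testing it on the disk with the reciprocal of the conformal factor, follows
Fischer-Colbrie and Schoen \cite{FS}; see also \cite{CP}. The form $\xi$ plays
the role of the holomorphic Weierstrass form in Osserman's argument \cite{Os}.
Identity \eqref{reilly} is classical \cite{Re}. Lemma \ref{lem:eq} is a
geometric version of the known fact that, in two variables, the derivatives of
a solution of $a^{ij}u_{ij}=0$ solve equations in divergence form. Wedge
conditions with vertex at an umbilic appear in \cite{FGM,GMT}; in \eqref{wedge}
the vertex corresponds to a cylinder.

\section{Elliptic Weingarten surfaces}\label{sec:2}

Surfaces are connected, oriented, without boundary and of class $C^3$. For
\eqref{wein} this is no restriction, since $C^2$ solutions are $C^3$
\cite[Lemma 17.16]{GT}. A surface ``is'' a plane or a cylinder if the immersion
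covers one. We write
\[
X=(\zeta,z):\Sigma\to\C\times\R,\qquad N=(n,\nu):\Sigma\to\C\times\R
\]
for the immersion and its unit normal, and call $\nu$ the \emph{angle
function}. The shape operator is $S=-dN$. Its eigenvalues $\kappa_1,\kappa_2$
are not ordered, and $|S|^2=\kappa_1^2+\kappa_2^2$. The symbols $\nabla$, $\dv$
and $dA$ refer to the induced metric. On $\C$ we write $D$ for the gradient,
$d\lambda$ for Lebesgue measure, $\D_r$ for the disk $\{|w|<r\}$, and
$\D=\D_1$.

\subsection{The Weingarten equation and the wedge condition}\label{sec:21}

Put $G(\tau)=g(\tau^2)$ for $\tau\in\R$. The inequality in \eqref{wein} means
$|G'|<1$. Hence
\[
f\big(G(\tau)+\tau\big)=G(\tau)-\tau
\]
defines a function $f$ on an open interval $I_f$, with
$f'=-(1-G')/(1+G')<0$. Since $G$ is even, $f\circ f=\mathrm{Id}$, and $I_f$ is
either $\R$ or a half-line. Taking $\tau=\pm(\kappa_1-\kappa_2)/2$, equation
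\eqref{wein} becomes
\begin{equation}\label{weinf}
\kappa_2=f(\kappa_1),\qquad \kappa_1=f(\kappa_2).
\end{equation}

\begin{lemma}\label{lem:wedge}
Uniformly elliptic Weingarten surfaces satisfy the wedge condition.
\end{lemma}

\begin{proof}
By \eqref{unif}, $|G'|\leq\sqrt\Lambda$. So $I_f=\R$ and $1/M\leq-f'\leq M$,
where $M=(1+\sqrt\Lambda)/(1-\sqrt\Lambda)$. Let $c=f(0)$. Then \eqref{wedge}
is the mean value theorem applied to $f(0)-f(\kappa_1)$ and
$f(0)-f(\kappa_2)$.
\end{proof}

\subsection{An equation for the angle function}

Let $Z=\nabla z=e_3-\nu N$. Differentiation gives
\begin{equation}\label{basic}
\nabla_YZ=\nu\,SY,\qquad \nabla\nu=-SZ .
\end{equation}
The tensor $P=2H\,\mathrm{Id}-S$ has the same eigenvectors as $S$, with the
eigenvalues interchanged. By the Codazzi equation it is divergence free. Thus,
on any surface and for any constant $c$,
\begin{equation}\label{reilly}
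\dv\big((P-c)Z\big)=\nu\,\tr\big((P-c)S\big).
\end{equation}

\begin{lemma}\label{lem:eq}
If $\Sigma$ satisfies the wedge condition, then
\begin{equation}\label{cross}
|c-\kappa_2|\leq M|\kappa_1|,\qquad |c-\kappa_1|\leq M|\kappa_2| ,
\end{equation}
and there is a measurable symmetric tensor $A$, with eigenvalues in $[1/M,M]$,
such that $A\nabla\nu$ is of class $C^1$ and
\begin{equation}\label{jacobi}
\dv(A\nabla\nu)+\tr(AS^2)\,\nu=0 .
\end{equation}
\end{lemma}

\begin{proof}
The inequalities are clear. In \eqref{wedge}, choose $a_i=1$ where
$\kappa_i=0$; elsewhere $a_i$ is determined. Let $A$ have eigenvalue $a_i$ in
the principal direction of $\kappa_i$. At umbilics $a_1=a_2$, so $A$ is well
defined and measurable. Condition \eqref{wedge} reads $P-c=-AS$. By
\eqref{basic}, $(P-c)Z=A\nabla\nu$, and \eqref{reilly} turns into
\eqref{jacobi}.
\end{proof}

From here to the end of Section \ref{sec:3}, the wedge condition is used only
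through the conclusions of Lemma \ref{lem:eq}.

\subsection{Multigraphs and the stability inequality}

We recall the weak Harnack inequality. The form below results from applying
\cite[Theorem 8.18]{GT} along finite chains of disks.

\begin{lemma}\label{lem:harnack}
Let $B$ be a measurable field of symmetric matrices on $\D$ with eigenvalues in
$[1/L,L]$. If $h\in C^1(\D)$ is non-negative and $\dv(B\,Dh)\leq0$ weakly, for
the Euclidean divergence, then
\[
\int_{\D_r}h\,d\lambda\leq C(L,r)\,h(0)\qquad\text{for every } r<1.
\]
\end{lemma}

\begin{lemma}\label{lem:dich}
Let $\Sigma$ be complete and satisfy the wedge condition, with $\nu\geq0$. Then
either $\nu>0$ everywhere, or $\Sigma$ is a vertical plane or circular
cylinder.
\end{lemma}

\begin{proof}
By \eqref{jacobi}, $\dv(A\nabla\nu)\leq0$. Lemma \ref{lem:harnack}, in small
coordinate disks, shows that the closed set $\{\nu=0\}$ is open. If
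$\nu\equiv0$, then $Z=e_3$ and $Se_3=0$. By \eqref{cross} the horizontal
principal curvature equals $c$, and so $n+c\zeta$ is constant. For $c=0$ the
normal is constant. For $c\neq0$ we get $|\zeta-\zeta_0|=1/|c|$ for some
$\zeta_0\in\C$. Completeness gives the conclusion.
\end{proof}

When $\nu>0$ we set
\[
Q=\big(|S|^2+|\nabla\log\nu|^2\big)^{1/2}.
\]
A \emph{test function} will be a complex Lipschitz function with compact
support.

\begin{lemma}\label{lem:stab}
Let $\Sigma$ satisfy the wedge condition, with $\nu>0$. Then every test
function $\phi$ verifies
\begin{equation}\label{stab}
\int_\Sigma Q^2|\phi|^2\,dA\leq4M^2\int_\Sigma|\nabla\phi|^2\,dA .
\end{equation}
In particular, $S\equiv0$ if there is a diffeomorphism $\Sigma\to\C$ under
which $|\nabla\phi|^2dA\leq C|D\phi|^2d\lambda$ for some constant $C$ and all
$\phi$.
\end{lemma}

\begin{proof}
We may take $\phi$ real. Let $h=\log\nu$. Multiply \eqref{jacobi} by
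$\phi^2/\nu$ and integrate by parts:
\begin{align*}
\int\big(\tr(AS^2)+\langle A\nabla h,\nabla h\rangle\big)\phi^2
&=2\int\phi\,\langle A\nabla h,\nabla\phi\rangle\\
&\leq\frac12\int\langle A\nabla h,\nabla h\rangle\phi^2
+2\int\langle A\nabla\phi,\nabla\phi\rangle .
\end{align*}
The bounds on $A$ give \eqref{stab}. For the last claim, use the function on
$\C$ equal to $1$ on $\D_R$, to $2-\log|w|/\log R$ on $\D_{R^2}\setminus\D_R$,
and to $0$ elsewhere. Its Dirichlet integral is $2\pi/\log R$, which tends to
$0$ as $R\to\infty$.
\end{proof}

\section{Multigraphs that satisfy the wedge condition}\label{sec:3}

After a rotation, the hypothesis on the Gauss image in Theorem B is
$\nu\geq0$. By \eqref{cross}, a plane can occur only if $c=0$, and a cylinder
only if its radius is $1/|c|$. In view of Lemma \ref{lem:dich}, Theorems A and
B are reduced to the following statement.

\begin{theorem}\label{th:multi}
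A complete surface with $\nu>0$ that satisfies the wedge condition is a plane.
\end{theorem}

\begin{proof}
Suppose that $S\not\equiv0$. Passing to the universal cover, we assume that
$\Sigma$ is simply connected. It is not compact, because $N$ is not onto. Fix
\[
\ep=(2M)^{-4}.
\]
Below, $C$ denotes positive constants that depend only on $M$.

\medskip
\noindent{\bf Step 1:} \emph{An auxiliary metric.}
\medskip

Let $\xi=d\zeta-\ep\,n\,dz$. At a given point write $n=\rho e$, where
$\rho=\sqrt{1-\nu^2}$ and $e\in\C$, $|e|=1$ (any such $e$ if $\rho=0$). The
vectors
\[
T=(-\nu e,\rho),\qquad E=(-ie,0)
\]
form a positive orthonormal basis of the tangent plane, and $Z=\rho T$. We use
this basis only for pointwise computations. We have
\begin{equation}\label{frame}
\xi(T)=-me,\qquad \xi(E)=-ie,\qquad\text{where } m=\nu+\ep\rho^2 .
\end{equation}
Since $\ep\leq1/2$,
\begin{equation}\label{m}
\max\{\nu,\ep\}\leq m\leq1 .
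\end{equation}
Thus $\xi$ maps each tangent plane isomorphically onto $\C$, preserving
orientation. The metric $|\xi|^2$ has orthonormal basis $\{T/m,E\}$ and area
element $m\,dA$. It is complete, because $|\xi(Y)|\geq\ep|Y|$.

By the uniformization theorem there is an orientation preserving conformal
diffeomorphism $w$ from $(\Sigma,|\xi|^2)$ onto $\C$ or $\D$. It is of class
$C^2$, as the metric is. We identify $\Sigma$ with its image. Then
\[
dw=u\,\xi
\]
for a nowhere vanishing $C^1$ function $u$, and $d\lambda=m|u|^2dA$. The
conformal invariance of the Dirichlet integrand gives
$|D\phi|^2d\lambda=(m^{-1}|T\phi|^2+m|E\phi|^2)\,dA$, and so
\begin{equation}\label{dir}
\ep\,|\nabla\phi|^2dA\leq|D\phi|^2d\lambda\leq\ep^{-1}|\nabla\phi|^2dA .
\end{equation}
By Lemma \ref{lem:stab}, the image of $w$ is not $\C$. So it is $\D$.

Write $\|\cdot\|_p$ for the norm of $L^p(\D,d\lambda)$. For a test function,
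integration by parts gives $\|D\phi\|_2=\|2\phi_{\wb}\|_2$. Also,
$|u|^{-2}d\lambda\leq dA$ and $2M\ep^{-1/2}=8M^3$. Therefore \eqref{stab} and
\eqref{dir} yield
\begin{equation}\label{stabD}
\|Q\phi/u\|_2\leq8M^3\,\|2\phi_{\wb}\|_2 .
\end{equation}

Finally, by completeness of $|\xi|^2$, there are test functions
$\chi_R:\Sigma\to[0,1]$ that increase to $1$ as $R\to\infty$ and are
$1/R$-Lipschitz for this metric. As $|\xi|=|dw|/|u|$, the last property means
\begin{equation}\label{cut}
|2u\,(\chi_R)_{\wb}|=|u|\,|D\chi_R|\leq1/R .
\end{equation}

\medskip
\noindent{\bf Step 2:} \emph{The functions $u$ and $v:=nu$ satisfy}
\begin{equation}\label{dbar}
|2u_{\wb}|\leq|c|+\ep MQ,\qquad |v_{\wb}|\leq\ep^{-1}\nu\,Q .
\end{equation}

For any $C^1$ function $\phi$ we have
$d\phi\wedge\xi=\phi_{\wb}\,\bar u\;\bar\xi\wedge\xi$, and
$(\bar\xi\wedge\xi)(T,E)=2im$ by \eqref{frame}. Differentiating $dw=u\xi$, we
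find
\[
du\wedge\xi=\ep u\,dn\wedge dz,\qquad
dv\wedge\xi=n\,du\wedge\xi+u\,dn\wedge\xi=u\,dn\wedge d\zeta .
\]
Hence
\begin{equation}\label{exact}
2m|u_{\wb}|=\ep\,|(dn\wedge dz)(T,E)|,\qquad
2m|v_{\wb}|=|(dn\wedge d\zeta)(T,E)| .
\end{equation}

To estimate the right-hand sides, note that $|dn(Y)|\leq|SY|$, and that
$\rho|ST|=|\nabla\nu|\leq\nu Q$ by \eqref{basic}. If $T=(t_1,t_2)$ in a
positive orthonormal basis of principal directions, then $E=(-t_2,t_1)$, and
\eqref{cross} gives
\[
|SE-cE|^2=(\kappa_1-c)^2t_2^2+(\kappa_2-c)^2t_1^2\leq M^2|ST|^2 .
\]
Since $dz(T)=\rho$ and $dz(E)=0$, we obtain
\[
|(dn\wedge dz)(T,E)|\leq\rho|SE|\leq|c|+M\nu Q .
\]
Since $|d\zeta(T)|=\nu$, $|d\zeta(E)|=1$ and $1\leq\rho+\nu$, we obtain
\[
|(dn\wedge d\zeta)(T,E)|\leq|ST|+\nu|SE|
\leq|\nabla\nu|+\nu\big(|ST|+|SE|\big)\leq2\nu Q .
\]
Now \eqref{dbar} follows from \eqref{exact} and \eqref{m}.

\medskip
\noindent{\bf Step 3:} \emph{An integral estimate, and the case $c=0$.}
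\medskip

Take $\phi=\chi_Ru$ in \eqref{stabD}. By \eqref{cut} and \eqref{dbar},
\[
\|\chi_RQ\|_2\leq8M^3\Big(\sqrt\pi\,\big(|c|+1/R\big)+\ep M\|\chi_RQ\|_2\Big).
\]
Our choice of $\ep$ makes $8M^4\ep=1/2$. We absorb the last term and let
$R\to\infty$:
\begin{equation}\label{L2}
\|Q\|_2\leq16\sqrt\pi\,M^3\,|c| .
\end{equation}
If $c=0$, this gives $S\equiv0$, a contradiction. So from now on $c\neq0$.

\medskip
\noindent{\bf Step 4:} \emph{The angle function has a positive lower bound.}
\medskip

A test function $\phi$ on $\D$ equals the convolution of $\phi_{\wb}$ with
$1/(\pi w)$, by the Cauchy--Pompeiu formula. As
$\int_{\D_2}|w|^{-1}d\lambda=4\pi$, it follows that
$\|\phi\|_1\leq4\|\phi_{\wb}\|_1$. Apply this to $\phi=\chi_Rv$ and let
$R\to\infty$. Using $|v|\leq|u|$, \eqref{cut}, \eqref{dbar} and \eqref{L2}, we
get
\[
\|v\|_1\leq4\ep^{-1}\|\nu\|_2\|Q\|_2\leq C|c|\,\|\nu\|_2 .
\]
On the other hand, $|c|\leq2MQ$ by \eqref{cross}. So \eqref{stabD}, for a fixed
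test function equal to $1$ on $\D_{1/2}$, gives
\[
\int_{\D_{1/2}}|u|^{-2}\,d\lambda\leq C/c^2 .
\]
Recall that $\rho=|v|/|u|$ and $1=\rho^2+\nu^2\leq\rho^{2/3}+\nu^2$.
Integrating over $\D_{1/2}$ and using H\"older's inequality,
\[
\frac\pi4\leq\|v\|_1^{2/3}\Big(\int_{\D_{1/2}}|u|^{-2}d\lambda\Big)^{1/3}
+\|\nu\|_2^2\leq C\|\nu\|_2^{2/3}+\|\nu\|_2^2 .
\]
Therefore $\|\nu\|_2^2\geq2\delta$ for some $\delta=\delta(M)\in(0,1)$. Choose
$r<1$ with $\pi(1-r^2)=\delta$. Since $0<\nu\leq1$, we have
$\int_{\D_r}\nu\,d\lambda\geq\delta$.

In the coordinate $w$, the inequality $\dv(A\nabla\nu)\leq0$ takes the form
required in Lemma \ref{lem:harnack}, with $L=M/\ep$ by \eqref{dir}. Hence
$\nu\geq\nu_0$ at the point $w=0$, where $\nu_0>0$ depends only on $M$. The
conformal parameter $w$ was arbitrary, and it can be chosen to vanish at any
given point. Thus $\nu\geq\nu_0$ on all of $\Sigma$.

\medskip
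\noindent{\bf Step 5:} \emph{Conclusion.}
\medskip

We now have $\nu_0|Y|\leq|d\zeta(Y)|\leq|Y|$ for every tangent vector $Y$.
Since $\Sigma$ is complete, $\zeta:\Sigma\to\C$ is a covering map, and hence a
bi-Lipschitz diffeomorphism. Lemma \ref{lem:stab} gives $S\equiv0$. This
contradiction proves Theorem \ref{th:multi}, and with it Theorems A and B.
\end{proof}

\section{Further Bernstein-type theorems}\label{sec:4}

\subsection{Quasiconformal Gauss maps}

As in \cite{FGM,Si}, the Gauss map of $\Sigma$ is called \emph{quasiconformal}
if $\kappa_1^2+\kappa_2^2\leq2\gamma\kappa_1\kappa_2$ on $\Sigma$ for some
constant $\gamma\in\R$.

\begin{proof}[Proof of Theorem C]
If $|\gamma|<1$, then $S\equiv0$. Otherwise let $M=2|\gamma|$. At each point,
either $S=0$, or $\kappa_2/\kappa_1$ has the sign of $\gamma$ and its modulus
lies in $[1/M,M]$. For $\gamma\leq-1$ this is \eqref{wedge} with $c=0$, and
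Theorem B applies. For $\gamma\geq1$ it gives \eqref{cross} with $c=0$, and
$P=AS$ for a tensor $A$ with eigenvalues in $[1/M,M]$. Then \eqref{reilly}
again turns into \eqref{jacobi}. So the conclusions of Lemma \ref{lem:eq} hold,
and the proof of Theorem B applies unchanged.
\end{proof}

\subsection{The non-uniformly elliptic case}

Case (1) below is Theorem B of \cite{FGM}. Case (2) is Theorem D of \cite{FGM}
when $f(0)=0$, and the use of parallel surfaces is taken from there.

\begin{theorem}
Let $\Sigma$ be a complete elliptic Weingarten surface with Gauss image in a
closed hemisphere. Assume that one of the following holds:
\begin{enumerate}
\item The second fundamental form of $\Sigma$ is bounded.
\item The function $f$ in \eqref{weinf} satisfies $0\in I_f\neq\R$.
\end{enumerate}
Then $\Sigma$ is a plane or a circular cylinder.
\end{theorem}

\begin{proof}
In case (1), $H^2-K$ takes values in some interval $[0,t_0]$. Multiply $g'$ by
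a smooth compactly supported function with values in $[0,1]$ that equals $1$ on
$[0,t_0]$, and keep the value $g(0)$. The new equation is uniformly elliptic
and $\Sigma$ satisfies it. So Theorem A applies.

In case (2), reversing the orientation if necessary, $I_f=(a,\infty)$ with
$a<0$. Let $t=1/(2a)$, so that $1-t\kappa_i>1/2$. The parallel surface $X+tN$
is then regular and complete, and its Gauss map is $N$. It is locally a $C^3$
graph, because $N$ is $C^2$. Its principal curvatures are $F(\kappa_i)$, where
$F(x)=x/(1-tx)$ is an increasing diffeomorphism from $I_f$ onto $(2a,-2a)$ that
fixes $0$. They satisfy \eqref{weinf} for $\tilde f=F\circ f\circ F^{-1}$.

The function $\tilde f$ extends to a decreasing homeomorphism of $[2a,-2a]$,
and $\tilde f'(0)<0$. Therefore $(\tilde f(0)-\tilde f(x))/x$ extends to a
positive continuous function on this compact interval. This gives
\eqref{wedge} for the parallel surface, with $c=\tilde f(0)$. By Theorem B, the
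parallel surface is a plane or a circular cylinder, and hence so is $\Sigma$.
\end{proof}

\end{document}
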